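\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Tr}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\jsum}{\sideset{}{'}\sum}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Eigenstate Thermalisation for Sparse Inhomogeneous Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the eigenstate thermalisation hypothesis in the bulk of the spectrum for sparse Hermitian random matrices with independent entries. The rate is optimal up to logarithms and does not depend on the sparsity. The entries may have different laws and different but comparable variances, the mean need not be diagonal, and a row may have only polylogarithmically many nonzero entries. Examples are inhomogeneous random graphs, such as stochastic block models, with an arbitrary bounded deformation. The proof rests on a two-resolvent bound that holds for all diagonal observables at once, which we propagate along a jump process ending at the given matrix.
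\end{abstract}

\section{Introduction}
Our subject is the eigenstate thermalisation hypothesis (ETH) of Deutsch \cite{Deu} and Srednicki \cite{Sre}. It predicts that a fixed observable, written in the eigenbasis of a chaotic $N\times N$ Hamiltonian, equals a regular function of the energy up to entries of order $N^{-1/2}$. We consider the following Hamiltonians.

\begin{definition}\label{def}
Fix $\kappa\in(0,1]$ and let $q\geq(\log N)^{200}$. We write $H\in\mc{H}_N(\kappa,q)$ if $H=D+W$, where $D$ and $W$ are $N\times N$ Hermitian matrices, $D$ is deterministic, the entries $(W_{ab})_{a\leq b}$ are independent and centred (real or complex), and
\begin{enumerate}[label=(\alph*)]
\item $|W_{ab}|\leq 1/q$;
\item $\E|W_{ab}|^2\leq 1/(\kappa N)$ for all $a,b$, and $\E|W_{ab}|^2\geq\kappa/N$ for $a\neq b$;
\item every column of $D$ has Euclidean norm at most $1/\kappa$.
\end{enumerate}
\end{definition}

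The main example is $H=d^{-1/2}\mc{A}+D_0$. Here $D_0$ is any Hermitian matrix of bounded norm, and $\mc{A}$ is the adjacency matrix of a graph whose edges appear independently with probabilities $p_{ab}\leq1/2$ comparable to $d/N$, where $d\geq(\log N)^{400}$. In this case $q=\sqrt d$.

For another example, replace (a) by the moment condition $\E|W_{ab}|^r\leq C_rN^{-1-(r-2)\alpha}$ for all $r>2$ and some $\alpha>0$. Conditioning each entry to be at most $N^{-\alpha/2}$ and recentring shows that such a matrix agrees with one from Definition \ref{def}, outside an event whose probability is smaller than any power of $N$.

For dense matrices ETH is well understood. Cipolloni--Erd\H{o}s--Schr\"oder proved it for Wigner matrices \cite{CES1} and later found the optimal dependence on the observable \cite{CES2}. It has been extended to deformed Wigner matrices \cite{CEHK,CEH}, to Wigner-type matrices by Riabov--Erd\H{o}s \cite{RE}, and to correlated matrices, throughout the spectrum, by Erd\H{o}s--Henheik--Riabov \cite{EHR}. For sparse matrices, Bourgade--Huang--Yau \cite{BHY} proved a local form of quantum unique ergodicity. Very recently Henheik--Knowles \cite{HK2} obtained ETH with the optimal rate, logarithms included, for Erd\H{o}s--R\'enyi graphs. They extend the relabelling argument of Bauerschmidt--Knowles--Yau \cite{BKY}, and so need the law of $H$ to be invariant under all permutations of the coordinates. A variance profile or a deformation destroys this symmetry. For sparse models of the latter kind there are single resolvent laws and delocalisation bounds \cite{DZ,LY}, but to our knowledge ETH at the optimal rate has remained open, even for $q=N^{\alpha}$.

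We work with the method of characteristics, which goes back to Pastur \cite{Pas} and was developed for products of resolvents in \cite{CES4}. Following the Bernoulli flow of Henheik--Knowles \cite{HK1}, we drive it with a jump process, so that no Gaussian component has to be removed. We also use the power counting of Osman \cite{Osm}, by which the higher cumulants of a sparse matrix change a product of resolvents at relative rate $(q\Im z)^{-1}$. That paper treats Hermitisations of non-Hermitian matrices, with $q\geq N^{\alpha}$ and observables that are scalar in each block, and closes its estimates by iterated cumulant expansions. Here we need general observables and smaller $q$, and we close the estimates within a single positive quadratic form.

To state the result, let $\Tr{X}=N^{-1}\tr X$, $\|X\|_2=\Tr{X^*X}^{1/2}$ and $G(z)=(H-z)^{-1}$. Put $S_{ab}=\E|W_{ab}|^2$ for $a\neq b$ and $S_{aa}=1/N$. For $\Im z>0$, let $M(z)$ be the unique solution with $\Im M>0$ of the Dyson equation
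\begin{equation}\label{MDE}
M^{-1}=D-z-\mc{S}[M],\qquad \mc{S}[X]:=\operatorname{diag}\Bigl(\sum_bS_{ab}X_{bb}\Bigr)_{a}.
\end{equation}
Let $m=\Tr{M}$. By Lemma \ref{lem:M} below, $\Im m$ extends continuously to the real line. We define the bulk and the microcanonical average of a matrix $A$ by
\begin{equation}
I_\kappa:=\{E\in\mathbb{R}:|E|\leq1/\kappa,\ \Im m(E)\geq\kappa\},\qquad
f_A(E):=\frac{\E\Tr{\Im G(E+iN^{-1/2})A}}{\E\Tr{\Im G(E+iN^{-1/2})}}.
\end{equation}

\begin{theorem}\label{thm1}
Let $H\in\mc{H}_N(\kappa,q)$ have eigenvalues $\lambda_i$ and orthonormal eigenvectors $u_i$. Let $A$ be deterministic with $\|A-\Tr{A}\|_2\leq1$. For any $K>0$ and $N\geq N_0(\kappa,K)$, with probability at least $1-N^{-K}$,
\begin{equation}\label{ETH}
\max_{i,j:\ \lambda_i,\lambda_j\in I_\kappa}\bigl|u_i^*Au_j-\delta_{ij}f_A(\lambda_i)\bigr|\leq\frac{(\log N)^{301}}{\sqrt N}.
\end{equation}
Moreover, for all $E,E'\in I_\kappa$,
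\begin{align}
|f_A(E)-f_A(E')|&\leq(\log N)^{204}\bigl(|E-E'|+N^{-1/2}\bigr),\label{fLip}\\
\Bigl|f_A(E)-\frac{\Tr{\Im M(E)A}}{\Im m(E)}\Bigr|&\leq\min\bigl\{(\log N)^{-15},\,(\log N)^{201}q^{-1/8}\bigr\}.\label{fM}
\end{align}
\end{theorem}

The rate $N^{-1/2}$ and the norm $\|\cdot\|_2$ cannot be improved even for the Gaussian ensembles. We have not optimised the powers of $\log N$ or the exponent $1/8$, and we do not treat the edges of the spectrum.

The difficulty is that \eqref{MDE} describes a sparse matrix only up to a power of $1/q$, which can be far larger than $N^{-1/2}$. In the dense case one starts by centring $A$ with respect to $\Im M$, and here this is too inaccurate. We therefore centre with respect to $H$ itself:
\begin{equation}
[B]_z:=\frac{\Tr{\Im G(z)B}}{\Tr{\Im G(z)}},\qquad B_z:=B-[B]_z.
\end{equation}
Theorem \ref{thm1} is deduced from the following bounds, in which $X^\dg$ denotes the diagonal part of $X$ and
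\begin{equation}
L:=\log N,\qquad T:=L^{-20},\qquad\Lambda:=T^{-10}=L^{200}.
\end{equation}

\begin{theorem}\label{thm2}
Let $H\in\mc{H}_N(\kappa,q)$ and let $A$ be deterministic and Hermitian with $\|A\|_2\leq1$. There are $c,C>0$ depending only on $\kappa$ such that, for large $N$, the following holds with probability at least $1-e^{-cL^3}$. For all $z=E+i\eta$ and $z'=E'+i\eta$ with $E,E'\in I_\kappa$ and $\Lambda/N\leq\eta\leq T$, and for all diagonal matrices $\Theta$,
\begin{align}
\Tr{\Im G(z)A_z\Im G(z')A_z}&\leq C\Lambda,\label{two1}\\
\Tr{\Im G(z)\Theta_z\Im G(z')\Theta_z^*}&\leq C\Lambda\Bigl(1+\frac1{\sqrt N\eta}\Bigr)^2\|\Theta\|_2^2,\label{two2}\\
\bigl\|(G(z)A_zG(z))^\dg\bigr\|_2&\leq C\Lambda\Bigl(1+\frac1{\sqrt N\eta}\Bigr).\label{two3}
\end{align}
\end{theorem}

As in \cite{CES1}, the bound \eqref{two1} gives ETH by the spectral theorem, but with the random centring $[A]_z$. The role of \eqref{two3} is to show that $[A]_z$ is essentially constant below the scale $\eta=N^{-1/2}$ and concentrates at that scale. We obtain \eqref{two3} by duality, testing against a diagonal matrix that depends on $H$. This is why \eqref{two2} must hold for all $\Theta$ on a single event.

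Section \ref{sec2} constructs the flow and proves a single resolvent law along it. Theorem \ref{thm2} is proved in Section \ref{sec3} and Theorem \ref{thm1} in Section \ref{sec4}. The proofs of two preliminary lemmas are left to the Appendix.

\paragraph{Notation}
Constants depend only on $\kappa$, and $N$ is large. We write $x\lesssim y$ for $x\leq Cy$, also for Hermitian matrices, and $x\simeq y$ if $x\lesssim y\lesssim x$. The operator and Euclidean norms are denoted by $\|\cdot\|$, the standard basis by $e_a$, and $X_{xy}=x^*Xy$. An event has \emph{overwhelming probability} if its probability is at least $1-e^{-cL^3}$. All the functions of spectral parameters that we consider are $N^C$-Lipschitz, so bounds that hold with overwhelming probability at each point hold uniformly, by a union bound over a net. We set
\[
\epsilon:=L^2T=L^{-18},\qquad\delta:=L^4T=L^{-16},
\]
and note that $q\lesssim\sqrt N$ by (a) and (b).

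\section{Single Resolvent Local Law}\label{sec2}
We use two martingale inequalities. The first is the matrix Freedman inequality \cite[Theorem 1.2 and Corollary 1.3]{Tro}, in the following form. Consider a martingale started at zero, with values in Hermitian matrices or in vectors of dimension at most $N$. If its jumps have norm at most $\sigma$ and its predictable quadratic variation has norm at most $\sigma^2$, then with overwhelming probability its norm is $O(L^3\sigma)$ at all times. For vectors, the variation is the compensator of the sum of the squared norms of the jumps. Our martingales are compensated sums of jumps with bounded total rate, so the discrete statement applies after discretising time.

The second concerns a function $Z$ of independent variables $\xi_1,\dots,\xi_n$. If $Z_k$ does not depend on $\xi_k$, then for $p\geq2$
\begin{equation}\label{ES}
\|Z-\E Z\|_{L^p}\lesssim p^2\Bigl\|\Bigl(\sum_k|Z-Z_k|^2\Bigr)^{1/2}\Bigr\|_{L^p}.
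\end{equation}
Indeed, with $\E_k=\E[\,\cdot\mid\xi_1,\dots,\xi_k]$, the martingale differences of $Z$ are $(\E_k-\E_{k-1})(Z-Z_k)$. Apply Burkholder's square function inequality \cite{Bur}, whose constant is $O(p)$. Then apply the dual form of Doob's inequality, $\|\sum\E_k\phi_k\|_{L^r}\leq r\|\sum\phi_k\|_{L^r}$ for $\phi_k\geq0$.

\subsection{Global Law}
By \cite{HRS}, for any $S$ with nonnegative entries, \eqref{MDE} has a unique solution with $\Im M>0$, even when $z$ is a matrix with $\Im z>0$. This solution is holomorphic in $z$ and satisfies $\|M\|\leq\|(\Im z)^{-1}\|$. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:M}
Suppose that $S_{ab}\geq\kappa/(2N)$ for all $a,b$. Then $|m|\lesssim1$, and $(\Im m)^3$ is Lipschitz on the upper half-plane. If $\Im m(z_*)\geq\kappa$ at a point of the closed upper half-plane, then within a distance $c$ of $z_*$ we have $\Im m\geq\kappa/2$, and $M$ is bounded and Lipschitz in operator norm.
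\end{lemma}

\begin{lemma}\label{lem:global}
Let $H\in\mc{H}_N(\kappa,q)$ and $q^{-1/8}\leq\eta=\Im z\leq1$. For deterministic unit vectors $x,y$, with overwhelming probability,
\[
\|\E G(z)-M(z)\|+|(G(z)-M(z))_{xy}|\lesssim L^6q^{-1}\eta^{-7}.
\]
This remains true for any choice of the diagonal entries $S_{aa}\in[0,1/N]$.
\end{lemma}

\subsection{Characteristic Flow}
We now construct a martingale $H_t=D+W(t)$, $0\leq t\leq T$, such that $H_T$ has the law of $H$. Whatever the variance profile, each off-diagonal entry will gain variance $T/N$, at a rate that is always $O(1/N)$.

The diagonal of $W(t)$ is that of $W$ and does not move. The pairs $e=\{a,b\}$, $a<b$, evolve independently. Let $\pi_e$ be the law of $W_{ab}$, let $s_e$ be its variance, and let $\nu_e$ be $\pi_e$ conditioned on $\{|x|^2\leq2s_e\}$. Then $\nu_e\leq2\pi_e$ and $s_e':=\int|x|^2\dd\nu_e\leq2s_e$. Choose $\theta_e\in(0,1)$ with
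\[
(1-\theta_e)(s_e+\theta_es_e')=2T/N,
\]
and put $r_e=-T^{-1}\log\theta_e$. Then $1-\theta_e\simeq T$ and $r_e(s_e+s'_e)=(2+O(T))/N$.

With probability $1/2$ the entry $W_{ab}(t)$ is constant in time, with law $(1+\theta_e)\pi_e-\theta_e\nu_e$. Otherwise, take independent $x_e\sim\nu_e$ and $x'_e\sim\pi_e$, and an exponential clock of rate $r_e$. Until the clock rings we call $e$ \emph{active} and set $W_{ab}(t)=e^{-r_e(T-t)}x_e$. When it rings, $x'_e$ is revealed, and $W_{ab}(t)=x_e'$ from then on.

Each entry is a martingale bounded by $1/q$. Its law at time $T$ is
\[
\tfrac12\bigl((1+\theta_e)\pi_e-\theta_e\nu_e\bigr)+\tfrac12\bigl(\theta_e\nu_e+(1-\theta_e)\pi_e\bigr)=\pi_e,
\]
and its variance at time $0$ is $s_e-\frac12(1-\theta_e)(s_e+\theta_es_e')=s_e-T/N$. In particular $H_0\in\mc{H}_N(\kappa/2,q)$.

Let $\iota$ be the $N\times2$ matrix $(e_a,e_b)$, and write $X_e=\iota^*X\iota$. When the clock of $e$ rings, $W_{ab}$ jumps by some $h$ with $|h|\leq2/q$. If $\|G_e\|\lesssim1$, a resolvent $G$ then jumps to
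\begin{equation}\label{jump}
G-G\iota\tau\iota^*G,\qquad\tau=\Delta(1+G_e\Delta)^{-1}=\Delta-\Delta G_e\Delta+O(|h|^3),\qquad\Delta=\begin{pmatrix}0&h\\\bar h&0\end{pmatrix}.
\end{equation}
We write $\sum'_e$ for the sum over active $e$, weighted by $r_e$ and averaged over $x'_e$. For a smooth function $F(t,H_t)$, let $J_e$ be its jump and $J_e^{(1)}$ the part of $J_e$ that is linear in $\Delta$. Between jumps an active entry moves with velocity $-r_e\E_{x'_e}h$. Hence, by Dynkin's formula, $F$ has drift
\begin{equation}\label{dynkin}
\partial_tF+\jsum_e\bigl(J_e-J_e^{(1)}\bigr),
\end{equation}
and its martingale part has jumps $J_e$ and predictable variation growing at rate $\sum'_e|J_e|^2$.

Let $p_{ab}(t)=p_{ba}(t)=r_e(s_e+|W_{ab}(t)|^2)$ if $e$ is active, and $p_{ab}(t)=0$ otherwise. Define $P_t[X]=\operatorname{diag}(\sum_bp_{ab}(t)X_{bb})_a$. Since $p_{ab}\lesssim1/N$, for $k\geq2$ and $\phi_e\geq0$ not depending on $h$ we have
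\begin{align}
\jsum_e|h|^k\phi_e&\lesssim\frac1{Nq^{k-2}}\sum_e\phi_e,\label{high}\\
\jsum_e\tr(\Delta X_e\Delta X'_e)&=\tr(P_t[X]X')+O\Bigl(\frac1N\sum_{a\neq b}|X_{ab}X'_{ab}|\Bigr).\label{second}
\end{align}

Fix $E\in I_\kappa$ and $\eta\in[\Lambda/N,T]$, and write $M=M(E)$ and $\mu=m(E)$. With overwhelming probability, for all $t$ and all matrices $X$,
\begin{equation}\label{flat}
\|P_t[X]-\Tr{X}\|_2\lesssim T\|X^\dg\|_2,\qquad\|P_t[M]-\mu\|\lesssim T.
\end{equation}
To see this at $t=0$, note that the $p_{ab}(0)$, $a<b$, are independent with means $(1+O(T))/N$. By Freedman's inequality, the matrix $(p_{ab}(0))$ and each entry of $P_0[M]$ are within $O(L^3N^{-1/2})$ of their expectations. For later times, $p_{ab}(t)=(1+O(T))p_{ab}(0)$ unless the clock has rung, and by Chernoff's bound $O(NT)$ clocks ring in each row. So the symmetric matrix $(|p_{ab}(t)-p_{ab}(0)|)$ has row sums $O(T)$, which gives \eqref{flat}.

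We use straight characteristics. Let
\[
z_t:=E+i\eta+(T-t)\mu,\qquad\eta_t:=\eta+T-t\simeq\Im z_t,
\]
\[
\mc{D}_t:=\bigl\{z_t+\zeta:\ |\Re\zeta|\leq2\Im z_0,\ -\tfrac12\Im z_t\leq\Im\zeta\leq2\Im z_0\bigr\}.
\]
If $z_t+\zeta\in\mc{D}_t$, then $z_u+\zeta\in\mc{D}_u$ for all $u\leq t$. We will often use that $\int_0^t\eta_u^{-1}\dd u\lesssim L$, and that $\int_0^t\eta_u^{-1-\alpha}\dd u\lesssim\eta_t^{-\alpha}$ for fixed $\alpha>0$.

\begin{proposition}\label{prop:local}
Let $\mc{X}$ be the union of the standard basis and another deterministic orthonormal basis. With overwhelming probability, for all $t\in[0,T]$ and $z\in\mc{D}_t$, the resolvent $G=G_t(z):=(H_t-z)^{-1}$ satisfies
\begin{equation}\label{local}
|\Tr{G}-\mu|\leq\epsilon,\qquad|\Tr{G^2}|\lesssim\frac{\sqrt\epsilon}{\eta_t},\qquad\max_{x,y\in\mc{X}}|(G-M)_{xy}|+\|P_t[G]-\mu\|\lesssim\delta.
\end{equation}
\end{proposition}

\begin{proof}
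Let $M_0$ solve \eqref{MDE} with $S_{ab}-T/N$ in place of $S_{ab}$. By uniqueness, $M=M_0(E+T\mu)$. Lemmas \ref{lem:M} and \ref{lem:global} therefore give $(G_0(z)-M)_{xy}=O(T)$ on $\mc{D}_0$.

Stop the process at the first time that $|\Tr{G}-\mu|>\epsilon$ or $\max_{x,y\in\mc{X}}|G_{xy}|>\|M\|+1$ for some $z\in\mc{D}_t$. Before this time, the Ward identity $GG^*=\Im G/\Im z$ gives $\|Gx\|^2=\|G^*x\|^2\lesssim1/\eta_t$ for $x\in\mc{X}$, and also $|\Tr{G^3}|\lesssim\eta_t^{-2}$. Taylor's formula for $\Tr{G}$ on a vertical segment of length $\sqrt\epsilon\,\eta_t$ in $\mc{D}_t$ then gives the second bound in \eqref{local}.

Fix $\zeta$ and let $G=G_t(z_t+\zeta)$. The jump of $G_{xy}$ is $-\tr(\tau X_e)$, where $X=Gyx^*G$ satisfies
\[
|X_{ab}|\lesssim1,\qquad\sum_a|X_{aa}|\lesssim\eta_t^{-1},\qquad\sum_{a,b}|X_{ab}|^2\lesssim\eta_t^{-2}.
\]
Put $\Sigma=P_t[G]-\mu$. By \eqref{jump}--\eqref{second}, the drift of $G_{xy}$ is
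\[
(G\Sigma G)_{xy}+O\bigl((q^{-1}+(N\eta_t)^{-1/2})\eta_t^{-1}\bigr).
\]
Its jumps are $O(1/q)$, and its variation grows at rate $O(N^{-1}\eta_t^{-2}+q^{-2}\eta_t^{-1})$. Since $q$ and $N\eta_t$ are at least $\Lambda$, Freedman's inequality gives
\begin{equation}\label{duhamel}
(G-M)_{xy}=\int_0^t(G\Sigma G)_{xy}\dd u+O(T),
\end{equation}
uniformly in $\zeta$, up to and including the stopping time.

We use \eqref{duhamel} three times. First, $\|\Sigma-(\Tr{G}-\mu)\|_2\lesssim T$ by \eqref{flat}, and $|(G^2)_{aa}|\lesssim1/\eta_t$. So $|\Tr{\Sigma G^2}|\lesssim(\epsilon^{3/2}+T)/\eta_t$, and therefore $|\Tr{G}-\mu|\lesssim LT=\epsilon/L$.

Second, the symmetric matrix $(|G_{ab}G_{ba}|)$ has row sums $O(1/\eta_t)$, and $\|\Sigma\|_2\lesssim\epsilon$. So $\|(G\Sigma G)^\dg\|_2\lesssim\epsilon/\eta_t$, and therefore $\|(G-M)^\dg\|_2\lesssim L\epsilon$.

Third, $p_{ab}\lesssim1/N$ and \eqref{flat} now give $\|\Sigma\|\lesssim L\epsilon$, and therefore $|(G-M)_{xy}|\lesssim L^2\epsilon=\delta$. These bounds are strictly stronger than those defining the stopping time, so the process is never stopped.
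\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}
We may assume that $\Tr{A}=0$ and $\|A\|_2=1$, and we may fix $E,E'$ and $\eta$. Let $z_t$ and $z'_t$ be the characteristics for $E$ and $E'$. We apply Proposition \ref{prop:local} to both, with an eigenbasis of $A$ included in $\mc{X}$. Throughout this section we work on the event that \eqref{flat} and \eqref{local} hold, and martingales are stopped if \eqref{local} fails.

\subsection{The Quadratic Form}
Let $\mc{Z}$ be the family of moving points $z_t+i(2^k-1)\eta$, where $k$ runs from $0$ to the first integer with $2^k\eta\geq\Im z_0$. It has $O(L)$ elements, all in $\mc{D}_t$. Define $\mc{Z}'$ in the same way from $z'_t$, and put $\mc{Z}_1=\mc{Z}$ and $\mc{Z}_2=\mc{Z}\cup\mc{Z}'$.

For $j=1,2$, we call the elements of $\mc{Z}_j$ and their conjugates \emph{$j$-nodes}. A point $v_j$ is \emph{$j$-admissible} if it is a $j$-node, or if $v_j=z_t+\zeta$ with $\zeta$ constant and $|\zeta|\leq\frac12\Im z_t$. We then write $G_j=G_t(v_j)$ and $\mu_j=-\dot v_j$, so that $\|P_t[G_j]-\mu_j\|\lesssim\delta$. Define
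\[
\Gamma_j:=\sum_{v\in\mc{Z}_j}\Im G_t(v),\qquad\Phi_t(B):=\Tr{\Gamma_1B\Gamma_2B^*},\qquad\psi_t:=1+\frac1{\sqrt N\eta_t}.
\]
We study $\Phi_t$ on two spaces $\mc{B}$ of observables, each with its own weight $\Omega_t$:
\[
\mc{B}_1=\operatorname{span}\{1,A\},\quad\Omega_t=\Lambda;\qquad\qquad\mc{B}_2=\{\text{diagonal matrices}\},\quad\Omega_t=\Lambda\psi_t^2.
\]
In both cases, errors are measured by the random positive definite form
\[
R_t(B):=\Phi_t(B)+\Omega_t\|B\|_2^2.
\]

The sum over scales in $\Gamma_j$ is a discrete version of the integral representation of $|G|$ used in \cite{CES3}. It ensures that
\begin{equation}\label{absG}
|G_j|\lesssim\Gamma_j+T^{-1}.
\end{equation}
Indeed, let $x\in\mathbb{R}$ and $r=|x-z_t|$. If $r\leq\Im z_0$, then some $v\in\mc{Z}$ has $\Im v\in[r,2r]$, and $\Im(x-v)^{-1}\geq1/(4r)$. Otherwise $1/r\lesssim1/T$. Every admissible point attached to $z_t$ is at distance at least $r/2$ from $x$, and the same argument applies to $z'_t$.

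Set
\[
\wh\Gamma_j=\Gamma_j+T^{-2},\qquad\Xi_j=\wh\Gamma_j^{-1/2}G_j,\qquad\wh B=\wh\Gamma_1^{1/2}B\wh\Gamma_2^{1/2},
\]
so that $G_1BG_2=\Xi_1\wh B\Xi_2$. All functions of $H_t$ commute, and \eqref{absG} gives $|\Xi_j|^2\lesssim|G_j|$ and $|\Xi_j|^2\lesssim\Gamma_j+1$. Since $(\Gamma_j)_{xx}\lesssim L$ for $x\in\mc{X}$, we obtain
\begin{equation}\label{Xi}
\|\wh\Gamma_j^{-1}G_j\|\lesssim1,\qquad\|\Xi_j\|^2\lesssim\eta_t^{-1},\qquad\|\Xi_je_a\|^2=\|\Xi_j^*e_a\|^2\lesssim L.
\end{equation}
Every $B\in\mc{B}$ is diagonal in a basis contained in $\mc{X}$. Hence $\|\wh B\|_2^2=\Phi_t(B)+O(T^{-4}\|B\|_2^2)$, and
\begin{equation}\label{Bhat}
N^{-1}\|\wh B\|^2\leq\|\wh B\|_2^2\lesssim R_t(B).
\end{equation}
The first inequality here takes the place of the reduction inequalities of \cite{CES3}.

Let $Y=G_1BG_2$, and let $X$ stand for any of $Y$, $\eta_tYG_1$ and $\eta_tG_2Y$. Each of these has the form $\Xi_1U\wh BU'\Xi_2$ with $\|U\|,\|U'\|\lesssim1$. By \eqref{Xi} and \eqref{Bhat},
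\begin{equation}\label{Xbounds}
\|X\|_2^2\lesssim\frac{\|\wh B\|_2^2}{\eta_t^2},\qquad\|X^\dg\|_2^2\lesssim\frac{LR_t(B)}{\eta_t},\qquad|X_{ab}|^2\lesssim L^2NR_t(B).
\end{equation}
For the middle bound we summed $|X_{aa}|^2\lesssim L\|\wh BU'\Xi_2e_a\|^2$ over $a$. We write
\[
F_t(B)=\Tr{G_1BG_2},\qquad V_t(B)=\max_X\|X^\dg\|_2,
\]
and let $F_t^{\max}(B)$ be the maximum of $|F_t(B)|$ over all $1$-nodes $v_1$ and $2$-nodes $v_2$. All three quantities are $O\bigl((LR_t(B)/\eta_t)^{1/2}\bigr)$.

\subsection{Increments}
Divide $[0,T]$ into \emph{blocks} by setting $t_0=0$ and $t_{n+1}=\min\{T,t_n+L^{-4}\eta_{t_n}\}$. There are $O(L^5)$ blocks. The important feature of the next lemma is that its event does not depend on $B$, so that $B$ may later be chosen in terms of the whole trajectory.

\begin{lemma}\label{lem:inc}
Let $[s,s']$ be a block and $\mc{B}\in\{\mc{B}_1,\mc{B}_2\}$. Define
\[
\mc{E}_t(B):=F_t(B)-F_s(B)-\int_s^t\Tr{G_1G_2}F_u(B)\dd u.
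\]
With overwhelming probability, for all $t\in[s,s']$, all $B\in\mc{B}$ and all nodes $v_1,v_2$,
\begin{align}
|\Phi_t(B)-\Phi_s(B)|&\lesssim L^2\int_s^tF^{\max}_u(B)^2\dd u+\delta R_s(B),\label{inc1}\\
|\mc{E}_t(B)|&\lesssim\delta\bigl(R_s(B)/\eta_s\bigr)^{1/2}.\label{inc2}
\end{align}
If $\mc{B}=\mc{B}_1$, then also, for all $v_1=v_2=z_t+\zeta$ with $|\zeta|\leq\frac14\Im z_s$,
\begin{equation}\label{inc3}
|\mc{E}_t(B)|\lesssim\delta\int_s^t\frac{V_u(B)}{\eta_u}\dd u+\frac{R_s(B)^{1/2}}{\sqrt N\eta_s}.
\end{equation}
\end{lemma}

\begin{proof}
We condition on the process up to time $s$, and stop it when the inequality of forms $R_t\leq2R_s$ first fails. On the block we have $\eta_t\simeq\eta_s$. Fix a basis $(B_k)$ of $\mc{B}$ that is orthonormal for $R_s$. With it we identify Hermitian forms on $\mc{B}$ with matrices, and linear functionals with vectors.

Before the stopping time,
\begin{equation}\label{basis}
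\Bigl\|\sum_k\wh B_k^*\wh B_k\Bigr\|+\Bigl\|\sum_k\wh B_k\wh B_k^*\Bigr\|\lesssim T^6N^2\eta_s,\qquad\sum_k\|\wh B_k\|_2^2\lesssim T^6N^2\eta_s^2.
\end{equation}
For the two-dimensional space $\mc{B}_1$, this follows from \eqref{Bhat} and $N\eta_s\geq T^{-10}$. For $\mc{B}_2$ we use $R_s\geq\Omega_s\|\cdot\|_2^2$. It implies that the trace of a nonnegative form with respect to $R_s$ is at most $\Omega_s^{-1}$ times its trace in the basis $\sqrt Ne_ae_a^*$. Applying this to $B\mapsto\|\wh By\|^2$ for each vector $y$ gives
\[
\sum_k\wh B_k^*\wh B_k\leq\frac N{\Omega_s}\,\wh\Gamma_2^{1/2}\,\wh\Gamma_1^\dg\,\wh\Gamma_2^{1/2},
\]
and there is a symmetric bound for $\sum_k\wh B_k\wh B_k^*$. Now \eqref{basis} follows from $\|\wh\Gamma_j^\dg\|\lesssim T^{-2}$, $\|\wh\Gamma_j\|\lesssim T^{-2}/\eta_s$ and $\Omega_s^{-1}\leq T^{10}N\eta_s^2$.

\paragraph{Drift of $\Phi$.}
The form $\Phi_t(B)$ is a linear combination of $O(L^2)$ traces $\Tr{G_1BG_2B^*}$ at nodes. Put
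\[
K_1=G_1BG_2B^*G_1,\qquad K_2=G_2B^*G_1BG_2,\qquad Y'=G_2B^*G_1.
\]
By \eqref{jump}, such a trace jumps by
\begin{equation}\label{Phijump}
N^{-1}\tr\bigl(-\tau_1(K_1)_e-\tau_2(K_2)_e+\tau_1Y_e\tau_2Y'_e\bigr).
\end{equation}
Define nonnegative forms, with sums running over the nodes, by
\[
Q_a(B):=\frac1N\sum_{v_1}\|\wh B^*\Xi_1e_a\|^2+\frac1N\sum_{v_2}\|\wh B\Xi_2e_a\|^2.
\]
We have $K_1=\Xi_1\wh BU_2\wh B^*\Xi_1$ and $K_2=\Xi_2\wh B^*U_1\wh B\Xi_2$, where $U_j=\wh\Gamma_j^{-1}G_j$. So \eqref{Xi} and \eqref{Bhat} give
\begin{equation}\label{Q}
\begin{gathered}
|(K_j)_{ab}|\lesssim N(Q_a+Q_b),\qquad|Y_{ab}|^2+|Y'_{ab}|^2\lesssim LN(Q_a+Q_b),\\
Q_a\lesssim L^2R_s,\qquad\sum_aQ_a\lesssim\frac{LR_s}{\eta_s},\qquad\|K_j\|_2\lesssim\frac{\sqrt NR_s}{\eta_s}.
\end{gathered}
\end{equation}

In \eqref{dynkin}, the time derivative and the main terms from \eqref{second} add up to
\[
\sum_{j=1,2}\Tr{(P_t[G_j]-\mu_j)K_j}+\Tr{P_t[Y]Y'}=\Tr{Y}\Tr{Y'}+O(L\delta R_s/\eta_s),
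\]
by \eqref{local}, \eqref{flat}, \eqref{Xbounds} and \eqref{Q}. Since $\|G_j\|_2^2\lesssim1/\eta_s$, the error terms from \eqref{second} contribute at most a constant times
\[
\frac1N\Bigl(\sum_j\|G_j\|_2\|K_j\|_2+\|Y\|_2\|Y'\|_2\Bigr)\lesssim\frac{R_s}{\eta_s\sqrt{N\eta_s}}.
\]
By \eqref{high}, the terms of order three and higher contribute $O(Lq^{-1}\sum_aQ_a)$. Both contributions are $O(\delta R_s/\eta_s)$. Finally, $|\Tr{Y}\Tr{Y'}|\leq F_t^{\max}(B)^2$. After summing over the nodes and integrating over a time at most $L^{-4}\eta_s$, the drift is bounded by the right-hand side of \eqref{inc1}.

\paragraph{Martingale part of $\Phi$.}
Let $J_e$ be the jump of the form $\Phi$, and let $J'_e=J_e-J_e^{(1)}$. By \eqref{Phijump} and \eqref{Q},
\[
\|J_e\|\lesssim L^5/q,\qquad\pm J_e'\lesssim L^3|h|^2(Q_a+Q_b).
\]
If $\pm J\leq Q$, then $J=Q^{1/2}UQ^{1/2}$ with $\|U\|\leq1$, and so $J^2\leq\|Q\|Q$. Therefore
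\[
\jsum_e(J_e')^2\lesssim L^8q^{-2}\sum_aQ_a\lesssim\frac{L^9}{q^2\eta_s}.
\]
For the linear part, polarise the first two terms of \eqref{Phijump}. By \eqref{high}, \eqref{Xi} and \eqref{basis},
\[
\jsum_e\sum_k|J_e^{(1)}(B,B_k)|^2\lesssim\frac{L^4}{N^2\eta_s^2}\max_{v_1,v_2}\sum_k\Bigl(\|\wh BU_2\wh B_k^*\|_2^2+\|\wh B_k^*U_1\wh B\|_2^2\Bigr)\lesssim\frac{L^4T^6}{\eta_s}R_s(B).
\]
The left-hand side is the form $\sum'_e(J_e^{(1)})^2$ evaluated at $B$. So the variation over the block has norm $O(T^6)$, and by Freedman's inequality the martingale has norm $O(L^3T^3)\leq\delta$.

This proves \eqref{inc1} up to and including the stopping time. Before that time $(F_u^{\max})^2\lesssim LR_s/\eta_s$, so the right-hand side of \eqref{inc1} is $O(R_s/L)$. Also $\Omega_t=(1+O(L^{-4}))\Omega_s$. Hence $R_t\leq(1+O(1/L))R_s$, and the process is not stopped within the block.

\paragraph{Drift of $F$.}
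For admissible $v_1,v_2$, the jump of $F$ is
\[
N^{-1}\tr\bigl(-\tau_1(YG_1)_e-\tau_2(G_2Y)_e+\tau_1Y_e\tau_2(G_2G_1)_e\bigr),
\]
and the entries of $G_2G_1$ are $O(1/\eta_s)$ by the Ward identity. The time derivative and the main terms from \eqref{second} add up to
\[
\Tr{(P_t[G_1]-\mu_1)YG_1}+\Tr{(P_t[G_2]-\mu_2)G_2Y}+\Tr{P_t[Y]G_2G_1}=\Tr{G_1G_2}F_t+O(\delta V_t/\eta_s).
\]
By \eqref{high}, \eqref{second} and \eqref{Xbounds}, the remaining terms are at most a constant times
\[
\frac1{\eta_s}\max_X\Bigl(\frac1{qN}\sum_a|X_{aa}|+\frac1{N^2}\sum_{a,b}|X_{ab}|\Bigr)\lesssim\frac{V_t}{q\eta_s}+\frac{R_s^{1/2}}{\sqrt N\eta_s^2}.
\]
So the integrated drift of $\mc{E}_t$ obeys \eqref{inc3}. It also obeys \eqref{inc2}, because $V_t^2\lesssim LR_s/\eta_s$ and $N\eta_s\geq\Lambda$.

\paragraph{Martingale part of $F$.}
The jump of $F(B)$ is at most a constant times
\[
\frac1{N\eta_s}\sum_X\Bigl(|h|\bigl(|X_{ab}|+|X_{ba}|\bigr)+|h|^2\bigl(|X_{aa}|+|X_{bb}|\bigr)\Bigr).
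\]
By \eqref{Xbounds}, the jump of the vector $F$ thus has norm $O(L/(q\sqrt N\eta_s))$. Its variation grows at a rate bounded by a constant times
\begin{equation}\label{Frate}
\frac1{N^2\eta_s^4}\sum_k\|\wh B_k\|_2^2+\frac1{q^2N^2\eta_s^2}\sum_X\sum_{a}\sum_k|X(B_k)_{aa}|^2.
\end{equation}
The innermost sum is the squared norm of the functional $B\mapsto X(B)_{aa}$, which is $O(L^2N)$ by \eqref{Xbounds}. Together with \eqref{basis}, this bounds \eqref{Frate} by $O(T^6/\eta_s^2)$. So the martingale has norm $O(L^3T^3\eta_s^{-1/2})$, which proves \eqref{inc2}.

For $\mc{B}_1$ there are only two values of $k$. Then \eqref{Bhat} and the middle bound in \eqref{Xbounds} show that \eqref{Frate} is $O(\Lambda^{-1}N^{-1}\eta_s^{-3})$. The martingale therefore has norm $O(L^3\Lambda^{-1/2}/(\sqrt N\eta_s))$, which proves \eqref{inc3}.
\end{proof}

\subsection{Centred Observables}
From now on we also work on the event of Lemma \ref{lem:inc} for all blocks and both spaces. The rest of the section is deterministic.

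\begin{lemma}\label{lem:centred}
Let $t_*\in[0,T]$, and let $B\in\mc{B}$ satisfy $\Tr{\Im G_{t_*}(z_{t_*})B}=0$. Then
\[
R_*:=\sup_{t\leq t_*}R_t(B)\lesssim\Omega_{t_*}\|B\|_2^2.
\]
\end{lemma}

\begin{proof}
We claim that for $t\leq t_*$,
\begin{equation}\label{Fgood}
F_t^{\max}(B)\lesssim T^{-2}\|B\|_2+L^{-8}(R_*/\eta_t)^{1/2}.
\end{equation}
Given this, sum \eqref{inc1} over the blocks and use $\Phi_0(B)\lesssim L^2T^{-2}\|B\|_2^2$. The result is
\[
\Phi_t(B)\lesssim L^2T^{-3}\|B\|_2^2+(L^{-13}+L^5\delta)R_*,
\]
and the lemma follows by absorbing the last term.

To prove \eqref{Fgood}, suppose first that $v_1$ and $v_2$ lie in the same half-plane. Lemma \ref{lem:M} gives $|\mu_1-\mu_2|\lesssim|v_1-v_2|+T$. By the resolvent identity and \eqref{local},
\[
|\Tr{G_1G_2}|\lesssim\min\Bigl\{1+\frac{\epsilon}{|v_1-v_2|},\ \frac{\sqrt\epsilon}{\eta_t}+\frac{|v_1-v_2|}{\eta_t^2}\Bigr\}\lesssim\frac{\sqrt\epsilon}{\eta_t}.
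\]
Sum \eqref{inc2} over the blocks up to time $t$, and use $|F_u|\lesssim(LR_*/\eta_u)^{1/2}$ inside the integral. This gives
\[
|F_t|\lesssim|F_0|+\bigl(\sqrt{L\epsilon}+L^5\delta\bigr)(R_*/\eta_t)^{1/2}.
\]
Since $|F_0|\lesssim T^{-2}\|B\|_2$, these pairs obey \eqref{Fgood}.

Next take $(v_1,v_2)=(z_t,\bar z_t)$, for which we argue backwards in time. Put $y_t=\Im z_t$ and $\ell_t=\Tr{\Im G_t(z_t)B}=y_tF_t$. Here $\Tr{G_1G_2}=(\Im\mu+O(\epsilon))/y_t$. On a block, \eqref{inc2} therefore reads
\[
F_t=F_s+\int_s^t\frac{\Im\mu}{y_u}F_u\dd u+\rho_t,\qquad|\rho_t|\lesssim\delta(R_*/\eta_s)^{1/2}.
\]
Since $\dot y_t=-\Im\mu$, it follows that
\[
\ell_t-\ell_s=y_t\rho_t+\Im\mu\int_s^t\rho_u\dd u=O\bigl(\delta(\eta_sR_*)^{1/2}\bigr).
\]
Summing over the blocks between $t$ and $t_*$, and using $\ell_{t_*}=0$, we get $|\ell_t|\lesssim L^5\delta(\eta_tR_*)^{1/2}$. So this pair obeys \eqref{Fgood} as well.

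Finally let $\Im v_1>0>\Im v_2$; the opposite case is symmetric. Displaying the spectral parameters of $F$, the resolvent identity gives
\[
(v_1-v_2)F(v_1,v_2)=(v_1-z_t)F(v_1,z_t)+(z_t-\bar z_t)F(z_t,\bar z_t)+(\bar z_t-v_2)F(\bar z_t,v_2).
\]
The node $v_1$ lies vertically above $z_t$, so each coefficient on the right has modulus at most $2|v_1-v_2|$. The three pairs on the right have already been treated.
\end{proof}

By \eqref{local}, $|[B]_z|\lesssim\|B\|_2$ for $B\in\mc{B}$. Moreover $\Im G(z)\leq\Gamma_1$ and $\Im G(z')\leq\Gamma_2$ at time $T$. Hence Lemma \ref{lem:centred} with $t_*=T$, applied to $A_z$ and to $\Theta_z$, proves \eqref{two1} and \eqref{two2}.

\subsection{Diagonal Entries}
It remains to prove \eqref{two3}. Take $E'=E$, so that $\Gamma_1=\Gamma_2$, and let $B=A_z$, centred at time $T$. By Lemma \ref{lem:centred}, $R_t(B)\lesssim\Lambda$ for all $t$. With $G=G_t(z_t+\zeta)$, define
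\[
g_t(\zeta):=\Tr{G^2B},\qquad\beta_t:=1+\sup_{|\zeta|\leq\Im z_t/8}|g_t(\zeta)|.
\]
On the disc $|\zeta|\leq\frac12\Im z_t$, the function $g_t$ is holomorphic and $O(N^2)$. By the three circles theorem it is $O(\beta_t)$ on the disc of radius $4^{1/L}\Im z_t/8$. Cauchy's estimate then gives
\begin{equation}\label{cauchy}
|\Tr{G^3B}|=\tfrac12|g_t'(\zeta)|\lesssim L\beta_t/\eta_t,\qquad|\zeta|\leq\Im z_t/8.
\end{equation}

Let $\Theta$ be any diagonal matrix with $\|\Theta\|_2=1$. Write $\Theta=\vartheta+\Theta'$, where $\vartheta=O(1)$ is the scalar for which $\Tr{\Im G_t(z_t)\Theta'}=0$. Lemma \ref{lem:centred} for $\mc{B}_2$, with $t_*=t$, gives $\|\wh{\Theta'}\|_2^2\lesssim\Lambda\psi_t^2$. Let $X$ be one of $GBG$, $\eta_tGBG^2$ and $\eta_tG^2BG$. By the first bound in \eqref{Xi} and the Cauchy--Schwarz inequality,
\[
|\Tr{\Theta'X}|\lesssim\|\wh{\Theta'}\|_2\|\wh B\|_2\lesssim\Lambda\psi_t.
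\]
Also $|\Tr{X}|\lesssim L\beta_t$, by the definition of $\beta_t$ and \eqref{cauchy}. Taking the supremum over $\Theta$, we find
\begin{equation}\label{V}
V_t(B)\lesssim L\beta_t+\Lambda\psi_t,\qquad|\zeta|\leq\Im z_t/8.
\end{equation}

These discs shrink as $t$ grows, while $\psi_t$ increases. Summing \eqref{inc3} over the blocks and using $|\Tr{G^2}|\lesssim\sqrt\epsilon/\eta_u$ therefore gives
\[
\beta_t\lesssim T^{-2}+L^5\Lambda^{1/2}\psi_t+(\sqrt\epsilon+L\delta)\int_0^t\frac{\beta_u+\Lambda\psi_u}{\eta_u}\dd u.
\]
Divide by $\psi_t$ and take the supremum over $t$. Since $L(\sqrt\epsilon+L\delta)=o(1)$, we obtain $\beta_t\lesssim\Lambda\psi_t$. Now \eqref{V} with $t=T$ and $\zeta=0$ gives \eqref{two3}. This completes the proof of Theorem \ref{thm2}.\qed

\section{Proof of Theorem \ref{thm1}}\label{sec4}
Since $f_A$ is linear in $A$ and $f_1=1$, we may assume that $A$ is Hermitian and $\|A\|_2\leq1$. In this section $z=E+i\eta$, with $E\in I_\kappa$ and $\Lambda/N\leq\eta\leq T$.

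We first note that the diagonal of $M=M(E)$ is bounded below. By \eqref{MDE}, $\Im M=M\mc{S}[\Im M]M^*\gtrsim MM^*$. By condition (c), $1\leq\|M^*e_a\|\|M^{-1}e_a\|\lesssim\|M^*e_a\|$. So $\Im M_{aa}\gtrsim1$, and Proposition \ref{prop:local} gives, with overwhelming probability,
\begin{equation}\label{basic}
\Im\Tr{G}\simeq1,\qquad|G_{aa}|\simeq1,\qquad[A]_z=\frac{\Tr{\Im M(E)A}}{\Im m(E)}+O(\delta).
\end{equation}
Differentiating $[A]_z=\Im\Tr{GA}/\Im\Tr{G}$ in $(E,\eta)$ and using \eqref{two3}, we also have
\begin{equation}\label{grad}
|\nabla[A]_z|=\frac{|\Tr{GA_zG}|}{\Im\Tr{G}}\lesssim\Lambda\Bigl(1+\frac1{\sqrt N\eta}\Bigr).
\end{equation}

Next we show that $[A]_z$ concentrates. Let $\bar f(z)=\E\Im\Tr{GA}/\E\Im\Tr{G}$, so that $f_A(E)=\bar f(E+iN^{-1/2})$. Fix $E$, take $\eta=L^3N^{-1/2}$, and consider the centred random variable
\[
Z:=\Im\Tr{G(A-\bar f(z))}=\Im\Tr{G}\,\bigl([A]_z-\bar f(z)\bigr).
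\]
We apply \eqref{ES} with $\xi_a=(W_{ab})_{b\leq a}$. Define $Z_a$ by replacing $G$, in the first expression for $Z$, with $G-Ge_ae_a^*G/G_{aa}$. This matrix is the resolvent of the minor of $H$ without row and column $a$, extended by zero, so it does not depend on $\xi_a$. We have
\[
|Z-Z_a|\leq\frac{|(G(A-\bar f(z))G)_{aa}|}{N|G_{aa}|}.
\]
By \eqref{two3}, \eqref{basic} and $|(G^2)_{aa}|\lesssim1/\eta$, with overwhelming probability
\[
\Bigl(\sum_a|Z-Z_a|^2\Bigr)^{1/2}\lesssim\frac1{\sqrt N}\Bigl(\Lambda+\frac{|[A]_z-\bar f(z)|}{\eta}\Bigr)\lesssim\frac\Lambda{\sqrt N}+\frac{|Z|}{L^3}.
\]
The left-hand side is always at most $N^C$. Hence \eqref{ES} with $p=L$ gives
\[
\|Z\|_{L^p}\lesssim L^2\Lambda N^{-1/2}+L^{-1}\|Z\|_{L^p}.
\]
Absorbing the last term and using Markov's inequality, we get $|[A]_z-\bar f(z)|\lesssim L^3\Lambda N^{-1/2}$ outside an event whose probability is smaller than any power of $N$.

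By integrating \eqref{grad}, we see that outside such an event every $[A]_{E+i\eta}$, $\Lambda/N\leq\eta\leq T$, lies within $O(L^3\Lambda N^{-1/2}+\Lambda\eta)$ of one deterministic number. The same is then true of $\bar f(E+i\eta)$, which is the average of $[A]_{E+i\eta}$ with weight $\Im\Tr{G}$. The exceptional event is negligible in this average, because $|[A]_z|\leq\sqrt N$ and $\Im\Tr{G}\leq N$ always. Consequently
\begin{equation}\label{conc}
|[A]_{E+i\eta}-f_A(E)|+|\bar f(E+i\eta)-f_A(E)|\lesssim L^3\Lambda N^{-1/2}+\Lambda\eta.
\end{equation}
By a net argument, \eqref{conc} holds for all $E$ and $\eta$ simultaneously, again outside an event whose probability is smaller than any power of $N$.

Now let $\lambda_i,\lambda_j\in I_\kappa$, and take $\eta=\Lambda/N$, $z=\lambda_i+i\eta$ and $z'=\lambda_j+i\eta$. By the spectral theorem and \eqref{two1},
\[
\bigl|u_i^*Au_j-\delta_{ij}[A]_z\bigr|^2\leq N\eta^2\Tr{\Im G(z)A_z\Im G(z')A_z}\lesssim\frac{\Lambda^3}N=\frac{L^{600}}N.
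\]
Together with \eqref{conc}, this proves \eqref{ETH}.

The first bound in \eqref{fM} follows from \eqref{basic} and \eqref{conc} at $\eta=N^{-1/2}$. For the second, take $\eta=q^{-1/8}$ in \eqref{conc}, and note that $\|\E G(E+i\eta)-M(E)\|\lesssim L^6q^{-1/8}$ by Lemmas \ref{lem:M} and \ref{lem:global}.

Finally we prove \eqref{fLip}. Since $|f_A|\lesssim1$ by \eqref{fM}, we may assume that $|E-E'|$ is at most a small constant. Then the segment between $E$ and $E'$ lies in $I_{\kappa/2}$, by Lemma \ref{lem:M}. Apply \eqref{grad} with $\kappa/2$ in place of $\kappa$, integrate it along this segment at height $N^{-1/2}$, and use \eqref{conc} at both ends.\qed

\appendix
\section{Proof of Lemma \ref{lem:M}}
We use subordination, as in Biane \cite{Bia}. Put $\gamma=\kappa/2$, and let $\widetilde M$ solve \eqref{MDE} with the nonnegative entries $S_{ab}-\gamma/N$. By uniqueness, $M(z)=\widetilde M(\omega)$, where $\omega=z+\gamma m(z)$. In particular $\|M\|\leq1/\Im\omega\leq1/(\gamma\Im m)$.

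The function $\Tr{\widetilde M}$ preserves the upper half-plane and is asymptotic to $-1/\omega$ at $i\infty$. So it is the Stieltjes transform of a probability measure $\nu$. Write $g(x)=(x-\omega)^{-1}$, so that $m=\int g\dd\nu$. From $\Im m=\Im\omega\int|g|^2\dd\nu$ we get $\gamma\int|g|^2\dd\nu\leq1$. Hence $|m|\leq\gamma^{-1/2}$, and
\[
\Re\Bigl(1-\gamma\int g^2\dd\nu\Bigr)\geq2\gamma\int(\Im g)^2\dd\nu\geq2\gamma(\Im m)^2.
\]
Since $\omega'=(1-\gamma\int g^2\dd\nu)^{-1}$ and $m'=\omega'\int g^2\dd\nu$, we find $|\omega'|+|m'|\lesssim(\Im m)^{-2}$. So $(\Im m)^3$ is Lipschitz. Cauchy's estimate for $\widetilde M$ gives $\|M'\|\lesssim(\Im\omega)^{-2}|\omega'|\lesssim(\Im m)^{-4}$, and the remaining claims follow.\qed

\section{Proof of Lemma \ref{lem:global}}
For $e=\{a,b\}$, where we allow $a=b$, let $G^e$ be the resolvent with $W_{ab}$ and $W_{ba}$ set to zero. Since $\|G\|\leq1/\eta=o(q)$, the exact formula in \eqref{jump} gives
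\[
|(G-G^e)_{xy}|\lesssim\frac{|G_{xa}G_{by}|+|G_{xb}G_{ay}|}{q}+\frac{|W_{ab}|}{q\eta}\bigl(|G_{xa}G_{ay}|+|G_{xb}G_{by}|\bigr).
\]
The sum of the squares over $e$ is $O\bigl(q^{-2}\eta^{-6}(1+\max_a\sum_b|W_{ab}|^2)\bigr)$. Take $p=L^3$. By Bernstein's inequality, the maximum has bounded $L^p$ norm. So \eqref{ES} gives
\begin{equation}\label{globalconc}
\|G_{xy}-\E G_{xy}\|_{L^p}\lesssim L^6q^{-1}\eta^{-3}.
\end{equation}
By Markov's inequality, it remains to estimate $\E G-M$.

For $a\neq b$, let $\Delta$ be as in \eqref{jump} with $h=W_{ab}$. Then $\iota^*G=(1+G^e_e\Delta)^{-1}\iota^*G^e$. Since $\Delta$ is centred and independent of $G^e$,
\[
\E\,x^*\iota\Delta\iota^*Gy=-\E\,x^*\iota\Delta G^e_e\Delta\iota^*G^ey+O\Bigl(\frac{\|\iota^*x\|\,\E\|\iota^*Gy\|}{Nq\eta^2}\Bigr).
\]
After averaging over the two explicit factors $\Delta$, we may replace $G^e$ by $G$ at the cost of the same error. By the Cauchy--Schwarz inequality, these errors sum over $e$ to $O(q^{-1}\eta^{-3})$.

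The diagonal parts of $\Delta G_e\Delta$ produce $-\E(\mc{S}[G]G)_{xy}$. The off-diagonal parts contribute at most $CN^{-1}\E\sum_{a,b}|x_aG_{ba}G_{by}|\lesssim N^{-1/2}\eta^{-2}$. The entries $W_{aa}$ and $S_{aa}$ contribute $O(N^{-1}\eta^{-2})$. Moreover, \eqref{globalconc} implies $\E\|\mc{S}[G-\E G]\|\lesssim L^6q^{-1}\eta^{-3}$. Taking the expectation of $(D+W-z)G=1$, we conclude that
\[
\bigl\|(D-z-\mc{S}[\E G])\,\E G-1\bigr\|\lesssim L^6q^{-1}\eta^{-4}.
\]

We finish with an argument of Haagerup--Thorbj\o rnsen \cite{HT}. The matrix $M_1=(D-z-\mc{S}[\E G])^{-1}$ has positive imaginary part and norm at most $1/\eta$. Hence $\|\E G-M_1\|\lesssim L^6q^{-1}\eta^{-5}=o(\eta)$. Furthermore, $M_1$ solves \eqref{MDE} with $z$ replaced by the matrix $z+\mc{S}[\E G-M_1]$. By uniqueness and Cauchy's estimate, $\|M_1-M(z)\|\lesssim\eta^{-2}\|\E G-M_1\|\lesssim L^6q^{-1}\eta^{-7}$.\qed

\begin{thebibliography}{99}
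\bibitem{BKY} R. Bauerschmidt, A. Knowles and H.-T. Yau, Local semicircle law for random regular graphs, \emph{Comm. Pure Appl. Math.} 70 (2017).
\bibitem{Bia} P. Biane, On the free convolution with a semi-circular distribution, \emph{Indiana Univ. Math. J.} 46 (1997).
\bibitem{BHY} P. Bourgade, J. Huang and H.-T. Yau, Eigenvector statistics of sparse random matrices, arXiv:1609.09022.
\bibitem{Bur} D. L. Burkholder, Distribution function inequalities for martingales, \emph{Ann. Probab.} 1 (1973).
\bibitem{CEH} G. Cipolloni, L. Erd\H{o}s and J. Henheik, On a Rosenzweig--Porter-type model, arXiv:2607.02446.
\bibitem{CEHK} G. Cipolloni, L. Erd\H{o}s, J. Henheik and O. Kolupaiev, Gaussian fluctuations in the equipartition principle for Wigner matrices, arXiv:2301.05181.
\bibitem{CES1} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, Eigenstate thermalization hypothesis for Wigner matrices, \emph{Comm. Math. Phys.} 388 (2021).
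\bibitem{CES2} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, Rank-uniform local law for Wigner matrices, arXiv:2203.01861.
\bibitem{CES3} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, Optimal multi-resolvent local laws for Wigner matrices, \emph{Electron. J. Probab.} 27 (2022).
\bibitem{CES4} G. Cipolloni, L. Erd\H{o}s and D. Schr\"oder, Mesoscopic central limit theorem for non-Hermitian random matrices, \emph{Probab. Theory Related Fields} 188 (2024).
\bibitem{Deu} J. M. Deutsch, Quantum statistical mechanics in a closed system, \emph{Phys. Rev. A} 43 (1991).
\bibitem{DZ} I. Dumitriu and Y. Zhu, Sparse general Wigner-type matrices: local law and eigenvector delocalization, arXiv:1808.07611.
\bibitem{EHR} L. Erd\H{o}s, J. Henheik and V. Riabov, Anomalous rate of eigenstate thermalisation at singularities of the density of states, arXiv:2607.03546.
\bibitem{HT} U. Haagerup and S. Thorbj\o rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005).
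\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, \emph{Int. Math. Res. Not.} (2007).
\bibitem{HK1} J. Henheik and A. Knowles, Bernoulli flow for Erd\H{o}s--R\'enyi graphs, arXiv:2609.15566.
\bibitem{HK2} J. Henheik and A. Knowles, Optimal eigenstate thermalization by relabelling, arXiv:2612.50453.
\bibitem{LY} J. O. Lee and I. Yeo, Local laws and spectral properties of deformed sparse random matrices, arXiv:2507.02298.
\bibitem{Osm} M. Osman, Bulk universality for sparse complex non-Hermitian random matrices, arXiv preprint (2025).
\bibitem{Pas} L. A. Pastur, On the spectrum of random matrices, \emph{Theoret. and Math. Phys.} 10 (1972).
\bibitem{RE} V. Riabov and L. Erd\H{o}s, Eigenstate thermalization hypothesis for Wigner-type matrices, arXiv:2403.10359.
\bibitem{Sre} M. Srednicki, Chaos and quantum thermalization, \emph{Phys. Rev. E} 50 (1994).
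\bibitem{Tro} J. A. Tropp, Freedman's inequality for matrix martingales, \emph{Electron. Commun. Probab.} 16 (2011).
\end{thebibliography}

\end{document}
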